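# Two variable fragment of non-normal first order modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** First order modal logic with two variables is undecidable for practically all normal modal logics. We show that the picture changes over neighbourhood models. For the standard non-normal systems, the fragment is NExpTime-complete when the aggregation axiom C is absent, even with equality, counting and constants, and undecidable when C is present. More generally, we prove a dichotomy for all bounded non-iterative logics and all finitely axiomatised monotone Horn logics: the fragment is decidable exactly when the inconsistencies of the logic are generated by finitely many acyclic patterns. We also show that the standard non-normal modal description logics are decidable over constant domains.

## 1 Introduction

Non-normal modal logics are widely used for reasoning about ability, obligation, evidence and bounded knowledge [3]. They are interpreted on neighbourhood frames, where each world comes with the family of propositions that are necessary there. The weakest system, E, only allows replacement of equivalents. Stronger ones add axioms such as monotonicity or *aggregation*, $\Box p\land\Box q\to\Box(p\land q)$. Aggregation is often rejected, since an agent who can close each of two deals need not be able to close both.

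First order versions of these logics were studied by Arló-Costa and Pacuit [1]. Two variables already suffice for properties like the following.

- Each job can be given to some server, but no server can be given all jobs:
 $\forall x\exists y\,\Box G(x,y)\land\forall y\,\neg\Box\forall x\,G(x,y)$.
- For each document, there are at most three people for whose authorship we have evidence:
 $\forall x\,\exists^{\le3}y\,\Box A(y,x)$.
- Someone has conflicting duties towards someone, though nothing impossible is obligatory:
 $\exists x\exists y\,(\Box H(x,y)\land\Box\neg H(x,y))\land\neg\Box\bot$.

The two variable fragment of first order logic is decidable [8], also with counting [13]. Does decidability survive the addition of a modality? For normal logics it does not. Kontchakov, Kurucz and Zakharyaschev [9] proved undecidability whenever the logic has a Kripke frame in which some point has infinitely many successors. For many such logics a single unary predicate is enough [14]. Decidable fragments are usually obtained by restricting the modality. *Monodic* fragments apply it only to formulas with at most one free variable [19], and *bundled* fragments tie it to a quantifier [12].

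For non-normal logics, the positive results that we know of concern modal description logics, which are monodic. Seylan and Erdur [17] gave a tableau procedure for the monotone case. Dalmonte, Mazzullo and Ozaki [4] gave procedures for varying domains, and posed the constant domain case as an open problem. With Troquard [5] they proved a NExpTime upper bound for 39 logics over varying domains. For the full language over constant domains, they treat two of these logics. We know of no earlier decidability result for the unrestricted two variable fragment of any of the 39.

In this paper we classify that fragment for all 39 logics. Without aggregation it is NExpTime-complete, with no restriction on the use of $\Box$. With aggregation it is undecidable (Corollary 18). We also prove a dichotomy for two general classes of logics (Theorem 17), which shows that aggregation is only one way of causing the real difficulty: a constraint on triangles of individuals. Finally, we solve the constant domain problem for the description logics. All 39 are decidable, and those without aggregation are ExpTime-complete (Theorem 20).

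We work with *patterns*, which are the one-step satisfiability problems familiar from the propositional theory [10, 15, 18]. Vardi [18] already found there that the absence of aggregation permits a better upper bound. If small acyclic patterns explain all inconsistencies, then worlds can be built independently of each other, each for at most four named individuals. A minimal cyclic pattern, on the other hand, can be spread over the sides of a triangle. The role of forests and minimal patterns is analogous to that of trees and cores in finite homomorphism dualities [11]. The replacement of modal subformulas by predicates, and the profiles of Section 4, follow the quasimodel method [19].

## 2 Syntax and semantics

**Definition 1 (Syntax).** Terms are the variables $x,y$ and constants. Predicates have arity at most two. The formulas of $\mathsf{C^2ML}$ are
$$\varphi::=P(\bar t)\mid t=t'\mid\neg\varphi\mid\varphi\land\varphi\mid\exists^{\ge k}z\,\varphi\mid\Box\varphi,$$
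where $z\in\{x,y\}$ and $k$ is written in binary. The fragment $\mathsf{FO^2ML}$ has no equality and only $k=1$.

**Definition 2 (Model).** A model has a non-empty set $W$ of worlds, a function $\nu:W\to2^{2^W}$ and a non-empty domain $\Delta$. Each world carries a first order structure on $\Delta$, and each constant has the same value in all worlds.

For $\mathbf a\in\Delta^2$ we write $\varphi[\mathbf a]$ for $\varphi$ evaluated with $(x,y)\mapsto\mathbf a$, and $\|\varphi[\mathbf a]\|$ for the set of worlds where it holds. The first order clauses are standard, and
$$w\models\Box\varphi[\mathbf a]\iff\|\varphi[\mathbf a]\|\in\nu(w).$$

**Definition 3 (Logic).** A *logic* is a set $L$ of propositional modal formulas without nested boxes, called its axioms. Let $o\in X$. A family $\mathcal A\subseteq2^X$ is *admissible at* $(X,o)$ if all axioms are true under every valuation $V$ in $2^X$. Here a variable $p$ outside the boxes means $o\in V(p)$, and $\Box\psi$ means $V(\psi)\in\mathcal A$. An *$L$-model* is a model in which each $\nu(w)$ is admissible at $(W,w)$.

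We always assume that $L$ has a model. The *satisfiability problem* asks, for sentences $\theta$ and $\Theta$, whether some $L$-model makes $\theta$ true at some world and $\Theta$ true at all worlds. All our lower bounds hold with $\Theta=\top$.

The usual axioms are the following.

| | axiom | | axiom |
|---|---|---|---|
| M | $\Box(p\land q)\to\Box p$ | Q | $\neg\Box\top$ |
| C | $\Box p\land\Box q\to\Box(p\land q)$ | D | $\neg(\Box p\land\Box\neg p)$ |
| N | $\Box\top$ | T | $\Box p\to p$ |
| P | $\neg\Box\bot$ | | |

A set of these axioms is a *standard logic* unless it contains Q together with M or N. (In those cases $\Box$ is always false, or there is no model.) Up to equivalence, the standard logics are the 39 logics of [5].

A logic is *monotone* if its admissible families are closed under supersets. An axiom is *Horn* if it has the form $\chi\land\Box\psi_1\land\dots\land\Box\psi_l\to\lambda$, where $\lambda$ is $\bot$ or $\Box\psi$, and $\chi$, $\psi$ and the $\psi_i$ contain no box. All seven axioms above can be written in this form. If all axioms are Horn, the intersection of any non-empty set of admissible families is admissible.

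**Lemma 4.** *Let $f:Y\to X$ with $f(o')=o$. If $\mathcal A$ is admissible at $(Y,o')$, then $\{S\subseteq X:f^{-1}(S)\in\mathcal A\}$ is admissible at $(X,o)$.*

*Proof.* A valuation $V$ on $X$ gives each axiom the same truth value as the valuation $p\mapsto f^{-1}(V(p))$ on $Y$. ∎

Taking $f$ constant shows that admissible families exist at every $(X,o)$. We present the results for one box. The upper bounds also hold for several independent boxes, by forming the patterns below separately for each box.

## 3 Two variable fragment

We first define the property of logics that separates the two cases. We then prove decidability by a reduction to two variable logic with counting, $\mathsf C^2$, and undecidability by a reduction from tiling.

### 3.1 Patterns

**Definition 5 (Pattern).** A *pattern* $F$ consists of a set $X$, a point $o\in X$ and subsets $(S_i)_{i\in I}$ of $X$, where each index is marked *positive* or *negative*. It is *consistent* if some family admissible at $(X,o)$ contains all positive sets and no negative set. A *subpattern* is obtained by restricting $I$.

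Each point of $X$ has a *tuple* in $\{0,1\}^I$ recording the sets to which it belongs. Let $R_F$ be the set of these tuples, and $r_F$ the tuple of $o$. A *morphism* $h:F\to G$ is a sign-preserving map on indices such that $r_G\circ h=r_F$ and $t\circ h\in R_F$ for all $t\in R_G$.

**Lemma 6.**

1. *If $F\to G$ and $G$ is consistent, then $F$ is consistent.*
2. *A pattern is consistent if all its subpatterns with finitely many indices are.*

*Proof.* (1) Let $h$ be the morphism. Send each point of $G$ with tuple $t$ to a point of $F$ with tuple $t\circ h$, and the distinguished point to the distinguished point. The preimage of the $i$-th set of $F$ is the $h(i)$-th set of $G$. Apply Lemma 4.

(2) In the compact space $2^{2^X}$, admissibility and each membership requirement define closed sets. ∎

So consistency depends only on the signs, $R_F$ and $r_F$. When $I$ is finite, we call $F$ finite and take $X=R_F$.

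**Definition 7 (Bounded and tame logics).** A logic is *$k$-bounded* if every inconsistent pattern has an inconsistent subpattern with at most $k$ indices. It is *bounded* if it is $k$-bounded for some $k$.

A finite pattern $F$ is *acyclic* if there is a forest on its indices with the following property: a tuple belongs to $R_F$ whenever, on each vertex and on each edge, it agrees with some member of $R_F$.

A logic is *tame* if there is a finite set of inconsistent acyclic patterns such that every inconsistent pattern receives a morphism from one of them.

Patterns with at most two indices are acyclic, so 2-bounded logics are tame.

### 3.2 Reduction to counting logic

Fix $\theta$ and $\Theta$, and let $\Box\varphi_1,\dots,\Box\varphi_n$ be their subformulas that begin with a box. Let $B_i$ be an atom with a new predicate, whose arguments are the free variables of $\varphi_i$. Let $\psi^\circ$ be obtained from $\psi$ by replacing each outermost $\Box\varphi_i$ with $B_i$.

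A *state* is a first order structure for this vocabulary. Every world of a model determines a state, by reading $B_i$ as $\Box\varphi_i$. Suppose $W$ is a family of states with the same domain $\Delta$ and the same values for the constants. For $w\in W$, let $\Pi(W,w)$ be the following pattern on $(W,w)$:

- its indices are the pairs $(i,\mathbf a)$ with $i\le n$ and $\mathbf a\in\Delta^2$;
- the set at $(i,\mathbf a)$ is $\{v\in W:v\models\varphi_i^\circ[\mathbf a]\}$;
- this index is positive iff $w\models B_i[\mathbf a]$.

**Lemma 8.** *For the states of an $L$-model, all patterns $\Pi(W,w)$ are consistent. Conversely, if all $\Pi(W,w)$ are consistent, there is an $L$-model on $W$ in which each subformula $\psi$ of $\theta,\Theta$ agrees with $\psi^\circ$.*

*Proof.* In the first direction, $\nu(w)$ witnesses consistency. In the second, take a witness as $\nu(w)$ and use induction on $\psi$. ∎

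Comparing two indices involves four individuals. The next lemma shows how to do this with two variables. The *equality type* of $(\mathbf a,\mathbf b)$ records which of its four entries are equal to each other and to which constants.

**Lemma 9.** *Let $U(x,y)$ and $V(x,y)$ be quantifier-free first order formulas, and $e$ an equality type. There is a $\mathsf C^2$ sentence of polynomial size, with four new constants, which is true for some values of these constants iff no $(\mathbf a,\mathbf b)$ of type $e$ satisfies both $U[\mathbf a]$ and $V[\mathbf b]$.*

*Proof.* Conjoin to $U$ everything that $e$ says about $\mathbf a$ and the constants alone, and do likewise for $V$. What remains of $e$ relates entries of $\mathbf a$ to entries of $\mathbf b$. There are three cases.

If $e$ has at most two distinct entries, substitute $x,y$ for them and quantify universally.

Suppose $e$ has three distinct entries, and $\mathbf a,\mathbf b$ share one. After swapping arguments if necessary, $\mathbf a=(a,b)$ and $\mathbf b=(a,c)$ with $b\ne c$. We take
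$$\forall x\,\big(\exists y\,U\land\exists y\,V\to\exists^{\le1}y\,(U\lor V)\big).$$

Otherwise $\mathbf a$ and $\mathbf b$ share no entry, and we must say that every $U$-pair meets every $V$-pair. With new constants $k_1,\dots,k_4$, we say that $U$ is empty, or $V$ is empty, or both of the following hold:

- every $U$-pair and every $V$-pair contains some $k_l$;
- every $U$-pair containing some $k_l$ meets every $V$-pair containing some $k_{l'}$.

The second item is a finite conjunction of sentences such as
$$\forall x\forall y\,\big(U(k_1,x)\land V(y,k_3)\to k_1=y\lor k_1=k_3\lor x=y\lor x=k_3\big).$$
Our sentence implies the required property. Conversely, if the property holds and $U,V$ are non-empty, let $(k_1,k_2)$ be a $U$-pair and $(k_3,k_4)$ a $V$-pair. ∎

**Theorem 10.** *For every tame logic, satisfiability of $\mathsf{C^2ML}$ is NExpTime-complete. The same holds over finite domains.*

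*Proof.* Hardness is inherited from two variable first order logic [6, 8]. For the upper bound we use that satisfiability and finite satisfiability of $\mathsf C^2$ are in NExpTime, with numbers in binary [13]. Constants are simulated in $\mathsf C^2$ by singleton predicates.

First guess which constants are equal, identify them, and require the rest to be distinct. An *entry* is a tuple $(i,\delta,j,\eta,e)$ with $i,j\le n$, truth values $\delta,\eta$ and an equality type $e$. A state *realises* it if, for some $(\mathbf a,\mathbf b)$ of type $e$, the formulas $\varphi_i^\circ[\mathbf a]$ and $\varphi_j^\circ[\mathbf b]$ have values $\delta$ and $\eta$. There are polynomially many entries. Guess a set $\tau$ of them, and put
$$\tau(i,\mathbf a;j,\mathbf b)=\{(\delta,\eta):(i,\delta,j,\eta,e)\in\tau,\ e\text{ the type of }(\mathbf a,\mathbf b)\}.$$

Let $F$ be one of the patterns witnessing tameness, with its forest. A *match* of $F$ in a state $w$ assigns to each index $u$ of $F$ some $h(u)=(i,\mathbf a)$, such that:

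1. $w\models B_i[\mathbf a]$ iff $u$ is positive, and $\varphi_i^\circ[\mathbf a]$ has value $r_F(u)$ in $w$;
2. $\tau(h(u);h(v))\subseteq\{(t(u),t(v)):t\in R_F\}$ whenever $u=v$ or $u,v$ are adjacent.

Call $w$ *safe* if none of these patterns has a match in $w$.

**Safety is expressible.** For each $F$, root the trees of its forest and take new binary predicates $H_{u,i}$ and $G_{u,i}$. We require the following.

- If $(i,\mathbf a)$ satisfies the conditions that concern $u$ alone, and $G_{v,i}[\mathbf a]$ holds for all children $v$ of $u$, then $H_{u,i}[\mathbf a]$ holds.
- If $v$ is a child of $u$, the choice $h(u)=(i,\mathbf a)$, $h(v)=(j,\mathbf b)$ satisfies condition 2 on the edge $uv$, and $H_{v,j}[\mathbf b]$ holds, then $G_{v,i}[\mathbf a]$ holds.
- For some root $u$, all $H_{u,i}$ are empty.

The first and third requirements are $\mathsf C^2$ sentences. Condition 2 depends only on $i$, $j$ and the equality type of $(\mathbf a,\mathbf b)$. So the second requirement consists of polynomially many instances of Lemma 9.

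By induction on subtrees, the least solution of the first two requirements makes $H_{u,i}[\mathbf a]$ true iff the subtree at $u$ has a match sending $u$ to $(i,\mathbf a)$. Hence we obtain a sentence $\mathrm{Safe}_\tau$ of polynomial size which holds in some expansion of $w$ iff $w$ is safe.

**The reduction.** Take the sentence $\Theta^\circ\land\mathrm{Safe}_\tau\land\theta^\circ$. For each entry of $\tau$, also take $\Theta^\circ\land\mathrm{Safe}_\tau$ together with the statement that the entry is realised, using four new constants as witnesses. Rename symbols so that these sentences share only the original constants, and let $\Phi_\tau$ be their conjunction. We claim that the input has an $L$-model with domain $\Delta$ iff some $\Phi_\tau$ has a model with domain $\Delta$.

Given an $L$-model, let $\tau$ consist of the entries realised in its states. For this $\tau$, a match of $F$ in $w$ is a morphism $F\to\Pi(W,w)$. Indeed, the pullback of any tuple agrees with a member of $R_F$ on every vertex and edge, and so lies in $R_F$. Since $F$ is inconsistent, Lemmas 6 and 8 show that all states are safe. Suitable states, placed together on $\Delta$, satisfy $\Phi_\tau$.

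Conversely, a model of $\Phi_\tau$ gives one safe state on $\Delta$ for each conjunct. Let $W$ consist of their images under all permutations of $\Delta$ that fix the original constants. All these states are safe and satisfy $\Theta^\circ$, and some satisfy $\theta^\circ$.

Any two quadruples of the same equality type are related by such a permutation. Therefore every pair in $\tau(i,\mathbf a;j,\mathbf b)$ is the pair of values of $\varphi_i^\circ[\mathbf a]$ and $\varphi_j^\circ[\mathbf b]$ in some state of $W$. It follows that every morphism $F\to\Pi(W,w)$ is a match, so no such morphism exists. By tameness all $\Pi(W,w)$ are consistent, and Lemma 8 gives the model. ∎

### 3.3 Triangles

Binary relations $\rho_0,\rho_1,\rho_2$ *have a triangle* if $(a,b)\in\rho_1$, $(b,c)\in\rho_2$ and $(a,c)\in\rho_0$ for some $a,b,c$.

**Definition 11.** A logic is *triangular* if there are constant-free $\mathsf{FO^2ML}$ formulas $\alpha_0,\alpha_1,\alpha_2$ of modal depth at most one such that:

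- **(T1)** at no world of an $L$-model do the relations defined by $\alpha_0,\alpha_1,\alpha_2$ have a triangle;
- **(T2)** if $\rho_0,\rho_1,\rho_2$ are non-empty relations on a countably infinite set $\Delta$ and have no triangle, then at some world of some $L$-model with domain $\Delta$, each $\alpha_l$ holds of all pairs in $\rho_l$.

**Lemma 12.** *If $L$ is triangular, satisfiability is undecidable for constant-free $\mathsf{FO^2ML}$ sentences of modal depth one.*

*Proof.* We reduce the problem of tiling $\mathbb N^2$, which is undecidable [2]. Using new predicates, say that each element has exactly one tile and exactly one colour in $\mathbb Z_4^2$, and that $E$ is a symmetric relation. Call $b$ a *right* or *upper* neighbour of $a$ if $E(a,b)$ holds and the colour of $b$ exceeds that of $a$ by $(1,0)$ or $(0,1)$, respectively. Say that every element has neighbours of both sorts, and that the tiles of neighbours fit.

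Let $\mathrm{near}(x,y)$ say that the colours differ by an element of $\{-1,0,1\}^2$. Add
$$\forall x\forall y\,\big((E(x,y)\to\alpha_1\land\alpha_2)\land(\mathrm{near}(x,y)\land\neg E(x,y)\to\alpha_0)\big).$$

Given a tiling, take $\Delta=\mathbb N^2$, with the coordinates modulo 4 as colours. Let $E$ relate the points at maximum-norm distance at most 1. Near points at distance at most 2 are at distance at most 1. So $\rho_1=\rho_2=E$ and $\rho_0=\mathrm{near}\setminus E$ have no triangle, and (T2) gives a model.

Conversely, at a world satisfying the sentence, (T1) shows that $E(a,b)$, $E(b,c)$ and $\mathrm{near}(a,c)$ imply $E(a,c)$. Choose elements $g(i,j)$ such that $g(i+1,0)$ is a right neighbour of $g(i,0)$, and $g(i,j+1)$ is an upper neighbour of $g(i,j)$. If $E(g(i,j),g(i+1,j))$ holds, we obtain first $E(g(i,j),g(i+1,j+1))$ and then, by symmetry, $E(g(i,j+1),g(i+1,j+1))$. By induction on $j$, the map $g$ gives a tiling. ∎

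In the constructions below we divide the worlds into finitely many *kinds*, using mutually exclusive and exhaustive Boolean combinations of new nullary predicates. A formula can then be specified separately for each kind. To prove (T2) we only define $\nu$ at the world in question, and give the other worlds arbitrary admissible families.

### 3.4 The dichotomy

We begin with bounded logics. An *obstruction* is a finite inconsistent pattern $F$ such that every morphism $g:G\to F$ from an inconsistent pattern has a section, that is, a morphism $h:F\to G$ with $gh=\mathrm{id}$.

**Lemma 13.** *If $L$ is $k$-bounded, every inconsistent pattern receives a morphism from an obstruction with at most $k$ indices.*

*Proof.* Consider the inconsistent patterns with at most $k$ indices that map to the given one. There is at least one, and there are finitely many up to renaming. Among those minimal in the preorder $\to$, choose $F$ with the fewest indices.

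Let $g:G\to F$ with $G$ inconsistent. Then $G$ has an inconsistent subpattern with at most $k$ indices, so minimality gives a morphism $h:F\to G$. If $gh$ were not surjective, the restriction of $F$ to its image would be an equivalent pattern with fewer indices. So $gh$ is a permutation, say of order $l$, and $h(gh)^{l-1}$ is a section. ∎

Next we extract a cycle from a pattern that is not acyclic. Subscripts $j$ are read modulo $m$.

**Lemma 14.** *Let $F$ be finite and not acyclic, and let $R=R_F$. There are $m\ge3$, indices $i_1,\dots,i_m$ and tuples $s^j,t^j\in R$ with the following properties, where $\Lambda_j$ is the set of indices on which $s^j$ and $t^j$ differ.*

1. *Both $i_j$ and $i_{j+1}$ belong to $\Lambda_j$, and each index belongs to $\Lambda_j$ for at most two values of $j$.*
2. *No member of $R$ agrees with $s^j$ at $i_j$, with $t^j$ at $i_{j+1}$, and with both outside $\Lambda_j$.*

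*Proof.* Call a partial tuple *forbidden* if no member of $R$ extends it. Then $R$ consists of the tuples that extend no minimal forbidden partial tuple.

Suppose a minimal forbidden $\sigma$ is defined on three distinct indices $i_1,i_2,i_3$, and possibly on others. By minimality, some $u^j\in R$ agrees with $\sigma$ except at $i_j$. Put $m=3$, $s^j=u^{j+1}$ and $t^j=u^j$. A tuple as in (2) would extend $\sigma$. Property (1) holds because three bits cannot be pairwise different.

Now suppose that all minimal forbidden partial tuples have at most two indices. Then $R$ is closed under coordinatewise majority, since on any two coordinates the majority agrees with one of its arguments.

Group the non-constant indices into classes, putting two indices together if their coordinates are always equal or always opposite on $R$. Choose a representative of each class. The *literals* of a representative $i$ are the sets $\{t\in R:t(i)=0\}$ and $\{t\in R:t(i)=1\}$. Order all literals by inclusion, and join two representatives if a literal of one is covered by a literal of the other. Also join every other member of a class to its representative, and leave the constant indices isolated.

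The relation $R$ is determined by its constant coordinates, the relations within classes, and the inclusions between literals. These inclusions follow from the covering ones. As $F$ is not acyclic, our graph is not a forest, so it has a simple cycle $i_1,\dots,i_m$ of representatives.

Fix $j$. Taking complements if necessary, we have a literal $H$ of $i_j$ covered by a literal $H'$ of $i_{j+1}$. Choose $s\in H$ and $t\in R\setminus H'$ at minimum Hamming distance. Suppose they differ on a third representative, and let $K$ be its literal containing $s$.

- If there is $u\in H\setminus K$, then $\mathrm{maj}(s,t,u)$ lies in $H$ and is closer to $t$ than $s$ is.
- If there is $u\in K\setminus H'$, then $\mathrm{maj}(s,t,u)$ lies outside $H'$ and is closer to $s$ than $t$ is.

Hence $H\subsetneq K\subsetneq H'$, which contradicts covering. Put $s^j=s$ and $t^j=t$. Then $\Lambda_j$ is the union of the classes of $i_j$ and $i_{j+1}$, which gives (1). Property (2) follows from $H\subseteq H'$. ∎

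**Lemma 15.** *A bounded logic is tame or triangular.*

*Proof.* If all obstructions are acyclic, Lemma 13 gives tameness. Otherwise apply Lemma 14 to an obstruction $F$ that is not acyclic. Write $R=R_F$ and $r=r_F$.

Consider a triangle with corners $\mathsf a,\mathsf b,\mathsf c$. Its sides $1,2,0$ are $(\mathsf a,\mathsf b)$, $(\mathsf b,\mathsf c)$ and $(\mathsf a,\mathsf c)$. Put $z_1=\mathsf b$, $z_2=\mathsf c$, and $z_j=\mathsf a$ for $3\le j\le m$. By Lemma 14(1), we can assign to each index $i$ a side that contains $z_j$ whenever $i\in\Lambda_j$. The indices $i_1,i_2,i_3$ necessarily receive sides $1,2,0$.

The kinds are the members of $R$ and the numbers $1,\dots,m$. Define $\varphi_i(x,y)$ as follows, where $x,y$ stand for the two corners of the side of $i$, and $P$ is a unary predicate.

- In kind $u\in R$, it has the constant value $u(i)$.
- In kind $j$ with $i\notin\Lambda_j$, it has the constant value $s^j(i)$.
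- In kind $j$ with $i\in\Lambda_j$, it has value $s^j(i)$ if $P$ holds of the variable standing for $z_j$, and $t^j(i)$ otherwise.

Let $\alpha_l$ say that the world has kind $r$ and that, for each $i$ on side $l$, $\Box\varphi_i$ holds iff $i$ is positive.

For (T1), suppose that the $\alpha_l$ have a triangle at $w$, and evaluate each $\varphi_i$ on its side of that triangle. At a world of kind $u$ the tuple of values is $u$. At a world of kind $j$ it is $s^j$ or $t^j$. At $w$ it is $r$. So $F$ maps to a pattern whose consistency is witnessed by $\nu(w)$, which is impossible.

For (T2), take one world of each kind $u\in R$, and let $o$ be the world of kind $r$. For every $j$ and every $d\in\Delta$, add a world $(j,d)$ of kind $j$ in which $P=\{d\}$. Let $G$ be the pattern at $o$ whose indices are the pairs $(i,\mathbf a)$ with $\mathbf a\in\rho_l$, where $l$ is the side of $i$. This index has the set $\|\varphi_i[\mathbf a]\|$ and the sign of $i$. It suffices to show that $G$ is consistent.

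The worlds of kinds in $R$ show that $(i,\mathbf a)\mapsto i$ is a morphism $G\to F$. If $G$ is inconsistent, it has a section $i\mapsto(i,\mathbf a_i)$. Let $d$ be the entry of $\mathbf a_{i_j}$ at the corner $z_j$. If the entry of $\mathbf a_{i_{j+1}}$ at $z_j$ were different from $d$, the values of the $\varphi_i[\mathbf a_i]$ at the world $(j,d)$ would form a tuple excluded by Lemma 14(2). Since the section is a morphism, the two entries must be equal.

For $j=1$ and $j=2$ this identifies the corners $\mathsf b$ and $\mathsf c$. For $j=3,\dots,m$ it shows that $\mathbf a_{i_3}$ and $\mathbf a_{i_1}$ agree at $\mathsf a$. So $\mathbf a_{i_1},\mathbf a_{i_2},\mathbf a_{i_3}$ form a triangle, a contradiction. ∎

We turn to Horn logics, which need not be bounded. An *aggregator* is a finite inconsistent pattern $F$ with exactly one negative index $0$ and two distinguished positive indices $1,2$, together with a tuple $u$ such that:

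- $(u(0),u(1),u(2))=011$;
- replacing these three bits by $111$, $110$, $101$, $010$ or $001$ gives a member of $R_F$;
- the pattern becomes consistent when $u$ is added to $R_F$.

**Lemma 16.** *Let all axioms of $L$ be Horn.*

1. *If there is an aggregator, then $L$ is triangular.*
2. *If $L$ is finite and monotone and there is no aggregator, then $L$ is bounded.*

*Proof.* (1) The kinds are the members of $R_F$ and an extra kind $*$. In kind $t\in R_F$, the formula $\varphi_i$ has value $t(i)$. In kind $*$, put
$$\varphi_0=A(x)\to C(y),\qquad\varphi_1=A(x)\to B(y),\qquad\varphi_2=B(x)\to C(y),$$
and give every other $\varphi_i$ the value $u(i)$. Let $\alpha_0=\neg\Box\varphi_0$ and $\alpha_2=\Box\varphi_2$. Let $\alpha_1$ say that the world has kind $r_F$ and that $\Box\varphi_i$ holds for all $i\ne0,2$.

In kind $*$, the values of $\varphi_0[a,c],\varphi_1[a,b],\varphi_2[b,c]$ always form one of the five listed triples. So (T1) follows as in Lemma 15.

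For (T2), take one world of each kind in $R_F$, with $o$ of kind $r_F$. For each $(a,c)\in\rho_0$, add a world $w_{ac}$ of kind $*$ in which
$$A=\{a\},\qquad B=\{b:(a,b)\in\rho_1\},\qquad C=\Delta\setminus\{c\}.$$
At this world $\varphi_0[a,c]$ is false and $\varphi_1$ holds on $\rho_1$. Since there is no triangle, $\varphi_2$ holds on $\rho_2$.

Map $R_F\cup\{u\}$ into the worlds, sending $t\in R_F$ to the world of kind $t$ and $u$ to $w_{ac}$. By Lemma 4, some family admissible at $o$ contains all the sets that $\alpha_1$ and $\alpha_2$ require, and omits $\|\varphi_0[a,c]\|$. The intersection of these families, over all $(a,c)\in\rho_0$, is admissible. We take it as $\nu(o)$.

(2) For a finite family $\Gamma\subseteq2^X$, let $(\Gamma;S)$ be the pattern on $(X,o)$ with the members of $\Gamma$ positive and $S$ negative.

**Claim.** *Suppose $(\Gamma;S)$ is inconsistent, $S\ne X$, and $S$ includes no member of $\Gamma$. Then $(\Gamma;S')$ is inconsistent for every $S'\subseteq X$ such that $o\in S'\Leftrightarrow o\in S$.*

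Let $R$ be the set of tuples of $(\Gamma;S)$, with the coordinate of $S$ first. Say that a tuple is *below* another if it is obtained by lowering positive coordinates and possibly raising the negative one.

Add to $R$ all tuples below its members. This preserves inconsistency. Indeed, take a map that fixes the old tuples and sends each new tuple to an old one above it. The preimage of each old positive set includes the new positive set, and the preimage of the old negative set is included in the new one. By monotonicity and Lemma 4, a witness for the new pattern would give one for the old.

Now let $K=\{v:(1,v)\in R\}$. Add the missing tuples $(0,v)$ with $v\in K$ one at a time, in increasing order of the number of ones in $v$. By the hypotheses on $S$, all $(0,v)$ with at most one 1 are already present. So each added $v$ has at least two ones. Taking two of these positions as indices $1,2$, all five tuples required of an aggregator are present at that moment. As there is no aggregator, each step preserves inconsistency.

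We end with $\{0,1\}\times K$. This contains all tuples of $(\Gamma;S')$, and the distinguished tuples are the same. Lemma 6 proves the claim.

Let $n\ge1$ bound the number of boxes in the premise of an axiom. Let $G$ be a pattern on $(X,o)$ whose subpatterns with at most $n^4+1$ indices are consistent. Call $S$ *$l$-forced* if $(\Gamma;S)$ is inconsistent for some family $\Gamma$ of at most $l$ positive sets of $G$.

Start with the family $\mathcal U$ of all supersets of positive sets. Its members are 1-forced. Suppose that the members of $\mathcal U$ are $l$-forced, with $l\le n^3$, and that $\mathcal U$ violates an instance of an axiom. The sets in its premise are all forced by a single family $\Gamma$ of at most $nl$ positive sets. As this subpattern is consistent, the conclusion is not $\bot$. So the conclusion requires some $S\notin\mathcal U$, and $(\Gamma;S)$ is inconsistent.

If $S=X$, add $X$ to $\mathcal U$. Otherwise add all sets that agree with $S$ at $o$. By the claim, the new members are $nl$-forced. Only three different additions are possible, and none is repeated. So we reach an admissible $\mathcal U$ whose members are $n^3$-forced. It contains no negative set of $G$, since that would give an inconsistent subpattern with at most $n^3+1$ indices. Hence $G$ is consistent, and $L$ is $(n^4+1)$-bounded. ∎

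**Theorem 17.** *Let $L$ be a bounded logic, or a monotone logic with finitely many axioms, all Horn. If $L$ is tame, satisfiability of $\mathsf{C^2ML}$ is NExpTime-complete. Otherwise satisfiability is undecidable, already for constant-free $\mathsf{FO^2ML}$ sentences of modal depth one.*

*Proof.* By Lemmas 15 and 16, $L$ is tame or triangular. Apply Theorem 10 or Lemma 12. ∎

**Corollary 18.** *For a standard logic $L$, satisfiability of $\mathsf{C^2ML}$ is NExpTime-complete if $\mathrm C\notin L$. If $\mathrm C\in L$, satisfiability of $\mathsf{FO^2ML}$ is undecidable.*

*Proof.* Let $\mathrm C\notin L$. Given a pattern, take its positive sets, add $X$ if $\mathrm N\in L$, and close under supersets if $\mathrm M\in L$. Each member of this family is forced by at most one positive set. A failure of P, Q, T or D involves at most two members, and a clash with a negative set involves one. So $L$ is 2-bounded, and hence tame.

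Let $\mathrm C,\mathrm M\in L$. The pattern with $R=\{0,1\}^3\setminus\{011\}$, $r=111$ and only index $0$ negative is inconsistent, since $S_1\cap S_2\subseteq S_0$. Once $011$ is added, the supersets of $\{111,011\}$ witness consistency. This is an aggregator, so Lemmas 16 and 12 apply.

Finally let $\mathrm C\in L$ and $\mathrm M\notin L$. We show directly that $L$ is triangular, using four kinds and a unary predicate $P$.

| kind | $*$ | $\mathsf a$ | $\mathsf b$ | $\mathsf c$ |
|---|---|---|---|---|
| $\varphi_1$ | $\top$ | $P(x)$ | $P(y)$ | $\top$ |
| $\varphi_2$ | $\top$ | $\top$ | $\neg P(x)$ | $P(y)$ |
| $\varphi_0$ | $\top$ | $P(x)$ | $\bot$ | $P(y)$ |

In every model, $\|\varphi_1[a,b]\|\cap\|\varphi_2[b,c]\|=\|\varphi_0[a,c]\|$. So C gives (T1) for $\alpha_1=\Box\varphi_1$, $\alpha_2=\Box\varphi_2$ and $\alpha_0=\neg\Box\varphi_0$.

For (T2), take a world $o$ of kind $*$. For each other kind and each finite $Y\subseteq\Delta$, take a world with $P=Y$. Let $\nu(o)$ consist of the intersections of one or more, but finitely many, sets $\|\varphi_l[\mathbf a]\|$ with $l\in\{1,2\}$ and $\mathbf a\in\rho_l$. Add $W$ if $\mathrm N\in L$. All these sets contain $o$, and none of the intersections is $W$. So $\nu(o)$ is admissible.

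Suppose $\|\varphi_0[a,c]\|\in\nu(o)$ with $(a,c)\in\rho_0$. This set is not $W$, so it is the intersection given by some finite $U_1\subseteq\rho_1$ and $U_2\subseteq\rho_2$. The world of kind $\mathsf a$ with $P=\{a\}$ lies in it, so all pairs in $U_1$ begin with $a$. Similarly, all pairs in $U_2$ end with $c$.

Let $Y$ be the set of second entries of $U_1$. The world of kind $\mathsf b$ with $P=Y$ lies in all the sets given by $U_1$, but not in the intersection. So some pair in $U_2$ begins with an element of $Y$. This gives a triangle, a contradiction. ∎

Global sentences also let us add the axiom 4, $\Box p\to\Box\Box p$. Its frame condition is that $S\in\nu(w)$ implies $\{v:S\in\nu(v)\}\in\nu(w)$. The next corollary covers, in particular, S4 with aggregation removed.

**Corollary 19.** *Let $L$ be a standard logic with M and without C. Satisfiability of $\mathsf{C^2ML}$ in $L$-models satisfying 4 is NExpTime-complete.*

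*Proof.* Add the sentences $\forall x\forall y\,(\Box\varphi_i\to\Box\Box\varphi_i)$ to $\Theta$, for all boxed subformulas of the input. They hold in every model satisfying 4.

Conversely, take an $L$-model of the enlarged input. Let $\nu'(w)$ consist of the supersets of the sets $\|\varphi_i[\mathbf a]\|$ and $\|\Box\varphi_i[\mathbf a]\|$, for all $i,\mathbf a$ with $w\models\Box\varphi_i[\mathbf a]$. Add $W$ if $\mathrm N\in L$. Then $\nu'(w)\subseteq\nu(w)$, so $\nu'$ satisfies $L$. By induction, the subformulas of the original input keep their values.

If $S\in\nu'(w)$ arises from $\Box\varphi_i[\mathbf a]$, then $S\in\nu'(v)$ for every $v\in\|\Box\varphi_i[\mathbf a]\|$, and this last set belongs to $\nu'(w)$. The case of $W$ added for N is immediate. So 4 holds. Hardness is inherited from first order logic as before. ∎

### 3.5 Examples

We apply the dichotomy to three logics outside the standard list.

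**Convexity.** The axiom $\Box(p\land q)\land\Box(p\lor s)\to\Box p$ says that a set lying between two members of $\mathcal A$ is a member. A pattern is inconsistent iff a negative set lies between two positive ones. The corresponding relation $t(1)\le t(0)\le t(2)$ is acyclic, with a path as its forest. So the logic is tame and its two variable fragment is decidable, although the axiom relates three boxes.

**Joint consistency.** Extend M by $\neg(\Box p\land\Box q\land\Box\neg(p\land q))$, which says that any three members of $\mathcal A$ intersect. By taking supersets of the positive sets, we see that this logic is 3-bounded.

Consider the pattern with three positive indices, $R=\{0,1\}^3\setminus\{111\}$ and $r=000$. An inconsistent pattern mapping to it has at most three positive sets with empty intersection. These must map onto the three indices, and so give a section. Thus the pattern is an obstruction. It is not acyclic, since all its binary projections are full. The fragment is therefore undecidable, although the logic has no aggregation. With two sets in place of three we obtain the decidable logic given by M and D.

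**Weak aggregation.** For $k\ge1$, extend M by the axiom $\Box p_0\land\dots\land\Box p_k\to\Box\bigvee_{i<j}(p_i\land p_j)$ of Schotch and Jennings [16]. Take Boolean independent sets $S_0,\dots,S_k,S'$, all containing $o$. Let $\Gamma=\{S_0,\dots,S_k\}$, and let $S$ be the set of points in at least two members of $\Gamma$. Then $(\Gamma;S)$ is inconsistent, whereas the supersets of $\bigcap\Gamma$ show that $(\Gamma;S')$ is consistent. The claim in Lemma 16 fails, so there is an aggregator. The fragment is undecidable for every $k$.

## 4 Monodic fragment

The undecidability proofs apply $\Box$ to formulas with two free variables. We now show that this is necessary for every finite logic.

Monodic $\mathsf{FO^2ML}$ contains the modal description logic $\mathcal{ML}_{\mathcal{ALC}}$ of [5], by the standard translation. Its concepts are built using $\neg$, $\sqcap$, $\exists r$ and $\Box$. Its formulas are built from concept inclusions and assertions using Boolean connectives and $\Box$. The constant domain semantics of [5] is that of Definition 2.

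**Theorem 20.** *For every finite logic, satisfiability of monodic $\mathsf{FO^2ML}$ is decidable. For every 2-bounded logic, and in particular for every standard logic without C, satisfiability of an $\mathcal{ML}_{\mathcal{ALC}}$ formula is ExpTime-complete.*

*Proof.* An index $(i,\mathbf a)$ of $\Pi(W,w)$ now depends on at most one entry of $\mathbf a$, so we write it as $(i,a)$. The *type* of an element in a state records the values at that element of $\theta^\circ$ and of all $\varphi_i^\circ$ and $B_i$. The *profile* $q$ of the state consists of the set $T_q$ of types occurring in it, together with the type of each constant. A profile is *realisable* if it belongs to a state satisfying $\Theta^\circ$. This is a decidable two variable satisfiability question.

For a set $\mathcal Q$ of profiles and $q\in\mathcal Q$, we define a finite pattern $F(\mathcal Q,q)$.

- Its *places* are the constants and two copies of each type in $T_q$.
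- A point consists of some $q'\in\mathcal Q$ and an assignment of types to the places. Each constant receives its type in $q'$, and the other places receive arbitrary members of $T_{q'}$.
- The distinguished point consists of $q$ and the assignment giving each copy of $t$ the type $t$.
- The indices are the pairs $(i,z)$, where $z$ is a place. The set at $(i,z)$ consists of the points at which the type of $z$ makes $\varphi_i^\circ$ true. The index is positive iff the type of $z$ at the distinguished point makes $B_i$ true.

**Claim.** *The input is satisfiable iff there is a set $\mathcal Q$ of realisable profiles, one of which makes $\theta^\circ$ true, such that all $F(\mathcal Q,q)$ with $q\in\mathcal Q$ are consistent.*

Given a model, let $\mathcal Q$ be the set of profiles of its states. If $w$ has profile $q$, send each constant to its value and each copy of $t$ to an element of type $t$ in $w$. This gives a morphism $F(\mathcal Q,q)\to\Pi(W,w)$, so $F(\mathcal Q,q)$ is consistent.

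Conversely, fix a countably infinite $\Delta$ and distinct values for the constants. Let $W$ be the set of all states on $\Delta$ that satisfy $\Theta^\circ$ and have a profile in $\mathcal Q$.

Since there is no equality, we can replace each element of a countable state by infinitely many copies without changing its profile. Hence every $q'\in\mathcal Q$ is the profile of a state in $W$ in which each type of $T_{q'}$ occurs infinitely often. By permuting, we can give any finitely many unnamed elements arbitrary types from $T_{q'}$.

Let $w\in W$ have profile $q$, and take a finite subpattern of $\Pi(W,w)$. Send each named element to its constant, and each unnamed element to the first copy of its type in $w$. By the previous paragraph, this gives a morphism to $F(\mathcal Q,q)$. Lemmas 6 and 8 prove the claim.

There are finitely many sets $\mathcal Q$, and consistency of a finite pattern is decidable when $L$ is finite. This proves the first statement.

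For the second, let $\Theta=\top$. We use that satisfiability of Boolean combinations of $\mathcal{ALC}$ inclusions and assertions is ExpTime-complete [7, Chapter 2]. This gives the lower bound. Nullary predicates can be simulated by assertions.

By 2-boundedness, we only need to check subpatterns of $F(\mathcal Q,q)$ with at most two indices. Their sets of tuples are determined by which of polynomially many *entries* hold in some profile of $\mathcal Q$. An entry now says that $\varphi_i^\circ$ and $\varphi_j^\circ$ take given values, either at one element or at two independently chosen elements. Each of these elements may be required to be a given constant.

For a set $\tau$ of entries, let $\mathrm{Safe}_\tau$ say of a profile that all these small subpatterns are consistent, when their tuples are read off $\tau$ and the distinguished tuple is added. This forbids certain combinations of values of $\varphi_i^\circ,B_i,\varphi_j^\circ,B_j$ at one element or at two independently chosen elements. (The two elements may have the same type, which is why we took two copies.) So $\mathrm{Safe}_\tau$ and the entries are Boolean combinations of inclusions and assertions, of polynomial size.

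For each of the exponentially many $\tau$, test $\mathrm{Safe}_\tau\land\theta^\circ$ for satisfiability, and also $\mathrm{Safe}_\tau\land e$ for every $e\in\tau$. If $\mathcal Q$ is as in the claim, the set of entries holding in some member of $\mathcal Q$ passes all tests. Conversely, if $\tau$ passes, let $\mathcal Q$ consist of the profiles of the witnessing states. Its small subpatterns have at least the tuples read off $\tau$, and adding tuples preserves consistency by Lemma 6. So the claim applies. ∎

## 5 Discussion

We have classified the two variable fragments of the standard logics, the bounded logics, and the finitely axiomatised monotone Horn logics. In all three classes there are only two outcomes. Either the modality costs nothing beyond $\mathsf C^2$, or one layer of it causes undecidability. The undecidability of the normal systems among them is essentially the theorem of [9]. Our results locate its cause in the ability to constrain triangles.

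The classification does not cover all non-iterative logics. It leaves out the unbounded logics that are not monotone Horn, apart from the standard ones. Among these are logics that limit the number of successors, where a cyclic constraint may have too few models to encode a grid. Of the iterative axioms we have treated only 4, and only for monotone logics. For the description logics with C we have proved decidability over constant domains, but have not determined the exact complexity.
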